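\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\cG{\mathcal G}

\begin{document}

\title[Lotka--Volterra systems conditioned on non-extinction]{Stochastic Lotka--Volterra systems with general interactions conditioned on non-extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a Lotka--Volterra system of $d$ Feller diffusions, given that at least one type is alive. Cattiaux and M\'el\'eard treated two competing or weakly cooperating types under a balance condition. We obtain the Yaglom limit, the exact order of the survival probability and all quasi-stationary distributions, for every $d$ and every interaction matrix such that the quadratic part of the drift vanishes only at the origin. Explosion, when it occurs, is counted as absorption. For mutualistic communities we also treat the critical strength of cooperation, where this condition fails. The sign of a mean growth rate then decides between a Yaglom limit, survival for ever, and a borderline regime. In the last one the extinction time has a power tail with an explicit exponent, and the rescaled population has an exponential limit law. These results cover the two-type model with logistic self-regulation for all values of its parameters. Finally we prove that cooperation does produce coexistence in the Yaglom limit, beyond a unique threshold in the case of two types.
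\end{abstract}

\maketitle

\section{\bf Introduction.}

This paper describes the long time behavior of a community of $d$ interacting types, conditionally on the survival of at least one of them. Fix $\gamma_i>0$, $r_i\in\R$ and a real matrix $C=(c_{ij})$, with indices in $[d]=\{1,\dots,d\}$. The population sizes solve
\begin{equation}\label{sde}
dZ^i_t=\sqrt{\gamma_iZ^i_t}\,dB^i_t+Z^i_t\big(r_i-(CZ_t)_i\big)\,dt,\qquad i\in[d],
\end{equation}
where the $B^i$ are independent Brownian motions. Type $j$ harms type $i$ when $c_{ij}>0$ and helps it when $c_{ij}<0$. A type that reaches $0$ stays there. Thus the process moves down through the faces
$$D_I=\{z\in\R_+^d:\ z_i>0\iff i\in I\},\qquad I\subset[d].$$
We put $D=D_{[d]}$ and $E=\R_+^d\setminus\{0\}$. Let $T_0$ be the hitting time of $0$, $\zeta$ the explosion time, and $T=T_0\wedge\zeta$. Let $\tau_I\le\zeta$ be the exit time from $D_I$. A quasi-stationary distribution (QSD) is a law $\pi$ on $E$ with $\P_\pi(Z_t\in\cdot\mid T>t)=\pi$ for all $t$. The Yaglom limit from $z$ is the limit of $\P_z(Z_t\in\cdot\mid T>t)$. Its support tells which types are seen in a community that has survived for a long time.

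The case $d=1$ is studied in \cite{CCL}. Cattiaux and M\'el\'eard \cite{CM} consider $d=2$, with $r_i,c_{ii}>0$ and the balance condition $c_{12}\gamma_2=c_{21}\gamma_1$, which makes the process reversible. In the cooperative case they also assume $c_{11}c_{22}>c_{12}c_{21}$. They describe the Yaglom limit by comparing the killing rates of the three faces. They leave open what happens when the determinant condition fails, and what happens when the interior rate equals the smaller boundary rate. They also give only a heuristic argument that the coexistence regime is nonempty.

Later work removed reversibility for the process killed at the \emph{first} extinction. Champagnat and Villemonais \cite{CV1} treat all competitive systems, with convergence uniform in the initial law, and remark that total extinction can then be handled as in \cite{CM}. The criteria of \cite[Section 4.3]{CV2} and of Hening, Qi, Shen and Yi \cite{HQSY} rest on dissipativity, and reach weakly cooperative systems and, in \cite{HQSY}, predator--prey systems. Abstract results in \cite{BCOV,CV3} pass from estimates on each communication class to a reducible state space, including polynomial corrections when rates are equal. Xiong, Yang and Zhou \cite{XYZ} give explosion criteria for two mutually enhancing populations with power coefficients, a class that contains the cooperative system \eqref{sde} with $d=2$ and $r_1=r_2=0$.

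Our first result requires no dissipativity and no sign condition. Its only assumption is
\begin{equation}\tag{N}
\text{for every $z\in E$ there is $i$ such that }z_i(Cz)_i\ne0 .
\end{equation}
This holds whenever no principal minor of $C$ vanishes, hence for almost every matrix. We also use the stronger condition
\begin{equation}\tag{B}
\text{for every $z\in E$ there is $i$ such that }z_i(Cz)_i>0 .
\end{equation}
It says that $-C$ is a B-matrix, which is the condition of Hofbauer and Sigmund \cite[Chapter 15]{HS} for uniform boundedness of the deterministic system.

The theorem attaches a killing rate $\lambda_I$ to each nonempty $I$. Call $J$ \emph{viable} if $\lambda_J<\lambda_{J'}$ for all nonempty $J'\subsetneq J$. Put $\Lambda_I=\min_{\emptyset\ne J\subset I}\lambda_J$, and consider the chains
$$I\supseteq J_1\supsetneq\dots\supsetneq J_m\ne\emptyset\qquad\text{with}\qquad\lambda_{J_1}=\dots=\lambda_{J_m}=\Lambda_I .$$
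Let $m_I$ be the largest possible length $m$, and $\cM_I$ the set of last elements of the chains of that length. The members of $\cM_I$ are viable. Throughout, $\|\cdot\|$ is the total variation norm and $|z|=\sum_i|z_i|$. The positive constants $K,c,\delta$ depend only on the coefficients and may change from line to line. We set $\omega_1(t)=e^{-\delta t}$ and $\omega_m(t)=(1+t)^{m-2}$ for $m\ge2$.

\begin{theorem}\label{main}
Assume {\rm(N)}.

1) For each nonempty $I$, the process killed at $\tau_I$ has a unique QSD $\nu_I$ on $D_I$. There are $\lambda_I>0$ and a bounded function $\eta_I>0$ such that
\begin{equation}\label{face}
\big\|e^{\lambda_It}\,\P_z(Z_t\in\cdot\,,\tau_I>t)-\eta_I(z)\nu_I\big\|\le Ke^{-\delta t},\qquad z\in D_I,\ t\ge0 .
\end{equation}

2) Each viable $J$ carries a QSD $\pi_J$ of rate $\lambda_J$, given by \eqref{pi} below, which lives on $\overline{D_J}\setminus\{0\}$ and charges $D_J$. For each nonempty $I$ there are bounded functions $h_J>0$ on $D_I$, $J\in\cM_I$, such that
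\begin{equation}\label{global}
\Big\|e^{\Lambda_It}\,\P_z(Z_t\in\cdot\,,T>t)-t^{m_I-1}\sum_{J\in\cM_I}h_J(z)\pi_J\Big\|\le K\omega_{m_I}(t),\qquad z\in D_I,\ t\ge0 .
\end{equation}
In particular the Yaglom limit from $z$ is $\sum_Jh_J(z)\pi_J/\sum_Jh_J(z)$.

3) The QSDs on $E$ are exactly the convex combinations of measures $\pi_J$ with a common rate $\lambda_J$. From any initial law, the conditioned law converges in total variation to one of them.

4) If {\rm(B)} holds, there is no explosion, so that $T=T_0$.
\end{theorem}

Next we consider \emph{mutualistic} communities. By this we mean that $d\ge2$ and
$$C=C_a=\Delta-aA,\qquad a\ge0,$$
where $\Delta=\mathrm{diag}(c_{ii})$ with $c_{ii}>0$, and $A$ is nonnegative and irreducible with zero diagonal. We normalize $A$ so that $\Delta^{-1}A$ has spectral radius $1$. The number $a$ is the strength of cooperation. By the Perron--Frobenius theorem there are positive vectors $x,p$ with $C_1x=0$, $p^\top C_1=0$ and $\sum p_i=1$. So (N) fails at $a=1$. Put
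\begin{equation}\label{par}
\sigma_i=\frac{\gamma_i}{x_i},\qquad \rho=\sum_ip_ir_i,\qquad v=\sum_ip_i^2\sigma_i,\qquad \theta=\frac1v\sum_ip_i\sigma_i>1 .
\end{equation}

\begin{theorem}\label{mut}
Let $C=C_a$ and $z\in D$.

1) If $a<1$, then {\rm(B)} holds. If $a>1$, then $\P_z(\zeta<\infty)>0$.

2) If $a=1$, there is no explosion and there are three regimes.
\begin{itemize}
\item {\bf Case $\rho<0$.} The estimates \eqref{face} and \eqref{global} hold for all $I$. For $I=[d]$, their right-hand sides and the bounds on $\eta_I$ and $h_J$ are multiplied by $e^{K|z|}$. In particular the Yaglom limit exists.
\item {\bf Case $\rho=0$.} There is $\ell(z)\in(0,\infty)$ such that
$$\P_z(T_0>t)\sim\ell(z)\,t^{-\theta}\qquad(t\to\infty).$$
Given $T_0>t$, the vector $Z_t/t$ converges in law to $\frac v2\,\mathbf e\,x$, where $\mathbf e$ is exponential with mean $1$.
\item {\bf Case $\rho>0$.} We have $\P_z(T_0=\infty)>0$, and $|Z_t|\to\infty$ a.s.\ on this event.
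\end{itemize}
\end{theorem}

There is therefore no Yaglom limit when $a=1$ and $\rho\ge0$, and (N) cannot be deleted from Theorem \ref{main}. Under the balance condition $c_{ij}\gamma_j=c_{ji}\gamma_i$ the products $p_i\sigma_i$ are all equal, so that $\theta=d$.

\begin{theorem}\label{thr}
Let $C=C_a$ and write $\lambda(a)=\lambda_{[d]}$. The function $\lambda$ is continuous and strictly decreasing on $[0,1)$. It starts from $\sum_i\lambda_{\{i\}}$, and it tends to $0$ as $a\uparrow1$ if and only if $\rho\ge0$. Assume $\rho\ge0$ and $z\in D$.

1) For all $a<1$ close enough to $1$, the Yaglom limit from $z$ is $\pi_{[d]}$. Thus all $d$ types coexist with positive probability.

2) If $d=2$, there is a threshold $a_c\in(0,1)$, independent of $z$, such that $\P_z(Z_t\in D\mid T_0>t)$ decays exponentially for $a<a_c$, is equivalent to $c(z)/t$ with $c(z)>0$ for $a=a_c$, and has a positive limit for $a_c<a<1$.
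\end{theorem}

For $d=2$ and $c_{11},c_{22}>0$ these theorems leave no parameter out. If $c_{12}$ and $c_{21}$ are not both negative, (B) holds, and only one type survives in the limit (Proposition \ref{help}). If both are negative, then $C=C_a$ with $a^2=c_{12}c_{21}/(c_{11}c_{22})$, and (N) holds unless $a=1$. The sign of $\rho$ is that of
$$r_1\sqrt{c_{22}|c_{21}|}+r_2\sqrt{c_{11}|c_{12}|}.$$
In particular the three questions from \cite{CM} recalled above are answered.

For $d\ge3$ two gaps remain. We do not treat the matrices that violate (N), apart from the mutualistic cases in Theorem \ref{mut}, and we do not know the exact criterion for non-explosion when the signs are mixed. Also, our estimates are uniform in $z$ only before normalization, so they do not contain the uniform bound of \cite{CV1} for competitive systems.

The main point in Theorem \ref{main} is Proposition \ref{escape}. Near infinity, either some type is so rare that demographic noise may kill it at once, or a signed combination of the $\log Z^i$ moves very fast. Either way the process cannot linger there. This gives compactness of the killed semigroup, through the criterion in the Appendix. Section 4 is a continuous time version of the arguments of \cite{BCOV,CV3}. In Section 5 we use perturbed test functions \cite{PSV}, and we construct a harmonic function in the spirit of the work on Lamperti's problem in \cite{DKW}.

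\section{\bf Existence of the process and exit times from the faces.}

The drift in \eqref{sde} is locally Lipschitz, and the $i$-th diffusion coefficient is a $\frac12$-H\"older function of $z_i$ alone. By the Yamada--Watanabe argument \cite[Chapter IV]{IW}, there is a unique strong solution up to $\zeta=\lim\zeta_n$, where $\zeta_n=\inf\{t:|Z_t|\ge n\}$. At time $\zeta$ the process is sent to a cemetery point. We write $L$ for the generator and $N(z)=1+|z|$.

\begin{lemma}\label{girs}
Let $z\in D_I$ and $t>0$.

(i) Almost surely, no two types of $I$ vanish at the same time. If $|I|\ge2$, each $D_{I\setminus\{i\}}$, $i\in I$, is entered at time $\tau_I$ with positive probability.

(ii) $\P_z(Z_t\in D_J)>0$ for every $J\subset I$, including $J=\emptyset$.

(iii) The law of $(Z_s)_{s\le t}$ is continuous in total variation, as a function of $C$, at every $C$ for which there is no explosion.
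\end{lemma}

\begin{proof}
The ratio $\sqrt{z_i/\gamma_i}\,(r_i-(Cz)_i)$ of drift to noise is bounded on bounded sets. By Girsanov's theorem, up to time $t\wedge\zeta_n$ the law of $Z$ is equivalent to that of independent solutions of $dY^i=\sqrt{\gamma_iY^i}\,dB^i$, and the density depends continuously on $C$ in $L^1$. The $Y^i$ do not explode, and their extinction times have the distribution functions $e^{-2z_i/(\gamma_it)}$. All three claims follow on letting $n\to\infty$.
\end{proof}

\begin{lemma}\label{short}
There are $c_0,K_0>0$ such that, for $z\in\R_+^d$, $n=N(z)$ and $0<s\le c_0/n$,
\begin{gather*}
\P_z\big(n/2<N(Z_u)<3n/2\ \text{ for all }u\le s\big)\ge1-K_0s/n,\\
\P_z(Z^i_s=0)\ge e^{-4z_i/(\gamma_is)}-K_0s/n .
\end{gather*}
\end{lemma}

\begin{proof}
Until $N(Z)$ leaves $(n/2,3n/2)$, its drift is at most $Kn^2$ in absolute value and its bracket grows at rate at most $Kn$. For small $c_0$ the drift contributes at most $n/4$ by time $s$. Doob's inequality gives the first bound.

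Over the same period $r_i-(CZ)_i\le g:=Kn$, and we may assume $gs\le1$. By the comparison theorem \cite[Chapter VI]{IW}, $Z^i$ then lies below the Feller diffusion with growth rate $g$ driven by $B^i$. The latter is extinct at time $s$ with probability
$$\exp\Big(-\frac{2gz_i}{\gamma_i(1-e^{-gs})}\Big)\ge e^{-4z_i/(\gamma_is)}.\qedhere$$
\end{proof}

\begin{proposition}\label{noexp}
Under {\rm(B)}, $\zeta=\infty$ a.s.
\end{proposition}

\begin{proof}
Let $I$ be nonempty. By (B) and the minimax theorem there is a probability vector $q^I$ on $I$ with $\sum_{i\in I}q^I_ic_{ij}>0$ for all $j\in I$. After a small perturbation all its entries are positive. Let $b=\min_{I,\,i\in I}q^I_i$, and put $\eps_k=(8/b)^k\eps_0$, with $\eps_0>0$ so small that $\eps_d\le b/4$. Define
$$W=\sum_IW_I,\qquad W_I(z)=\prod_{i\in I}(1+z_i)^{(1+\eps_{|I|})q^I_i}.$$
Since $W\to\infty$ at infinity, it is enough to prove that $LW\le0$ for large $n:=1+\max_iz_i$.

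Write $1+z_i=n^{y_i}$ and $W_I=n^{e_I}$. Then $\max_iy_i=1$ and $e:=\max_Ie_I\ge1$. Call $I$ \emph{leading} if $e_I\ge e-\eps_0$. Let $I$ be leading and $k=|I|$. Then
$$\sum_{i\in I}q^I_iy_i\ge\frac{1-\eps_0}{1+\eps_k}\ge1-2\eps_k,\qquad\text{so}\qquad y_i\ge1-\frac{2\eps_k}b\ge\frac12\quad(i\in I).$$
If some $j\notin I$ had $y_j\ge1-\eps_0$, we would get
$$e_{I\cup\{j\}}\ge(1+\eps_{k+1})(1-\eps_{k+1}/4)\ge1+4\eps_k>e_I+\eps_0,$$
which is impossible. Hence $z_j\le n^{1-\eps_0}$ for $j\notin I$, and the largest coordinate belongs to $I$.

For every $I$ we have
$$\frac{LW_I}{W_I}=-(1+\eps_{|I|})\sum_{i\in I}q^I_i\frac{z_i}{1+z_i}(Cz)_i+O(1).$$
For leading $I$ this is at most $-cn+O(n^{1/2}+n^{1-\eps_0})$. For the other sets, $LW_I\le Kn^{1+e-\eps_0}$. So $LW\le-cn^{1+e}+Kn^{1+e-\eps_0}\le0$ for large $n$.
\end{proof}

We now show that the process leaves the neighborhood of the boundary and of infinity quickly. For a compact set $\cK\subset D$, let $H_\cK$ be its hitting time, and let $\tau$ be the lifetime in $D$. Consider the property
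\begin{equation}\tag{E}
\exists\,\eps>0\quad\forall\,t>0\quad\exists\,\cK\subset D\text{ compact}:\qquad\inf_{z\in D}\P_z(\tau\wedge H_\cK\le t)\ge\eps .
\end{equation}

\begin{proposition}\label{escape}
Property {\rm(E)} holds in each of the following cases.

(i) $Cz\ne0$ for all $z\in E$, and $\tau=\tau_{[d]}$.

(ii) $C$ is arbitrary, and the process is also killed at a rate $\kappa(z)\ge c_1N(z)$, with $c_1>0$.
\end{proposition}

\begin{proof}
Fix $t>0$. The number $R$ below will be large, depending on $t$. Put $s=\min(t/2,\,c_0/R,\,1/(4K_0))$. Choose $\eps'>0$ with $e^{-4\eps'/(\gamma_is)}\ge3/4$ for all $i$, and let $\cK=\{N\le R,\ \min_iz_i\ge\eps'\}$. By Lemma \ref{short},
\begin{equation}\label{bdd}
\P_z(\tau\wedge H_\cK\le t/2)\ge1/2\qquad\text{if }N(z)\le R .
\end{equation}

In case (ii), let $n=N(z)>R$. With probability at least $1/2$, the killing rate stays above $c_1n/2$ for a time $c_0/n\le t$. So $\P_z(\tau\le t)\ge\frac12(1-e^{-c_0c_1/2})$, and (E) follows.

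In case (i), the image of the unit simplex under $C$ is a compact convex set that misses $0$. Hence there is $w\in\R^d$, with entries of any sign, such that $w\cdot Cz\ge4|z|$ on $\R_+^d$. Put
$$M=\sum_i|w_i|\gamma_i,\qquad\mathcal O=\{z\in D:\ N(z)>R,\ \min_iz_i>M/N(z)\},$$
and define $\eps$ by $4\eps=\exp(-4M/(c_0\min_i\gamma_i))$. This number does not depend on $t$. If $z\in D\setminus\mathcal O$ and $N(z)>R$, Lemma \ref{short} with time $c_0/N(z)$ gives $\P_z(\tau\le t/2)\ge4\eps-K_0c_0/R^2\ge2\eps$. Together with \eqref{bdd}, this yields
\begin{equation}\label{outO}
\P_z(\tau\wedge H_\cK\le t/2)\ge2\eps\qquad\text{for all }z\in D\setminus\mathcal O .
\end{equation}

Now let $\varphi(z)=\sum_iw_i\log z_i$ and $K_1=\max_i|w_i|$. On $\mathcal O$, for large $R$, we have $|\varphi|\le K\log N$ and
$$L\varphi=w\cdot r-w\cdot Cz-\sum_i\frac{w_i\gamma_i}{2z_i}\le-2N,\qquad\sum_i\gamma_iz_i(\partial_i\varphi)^2\le K_1N .$$
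The function $f(y)=\arctan(y/K_1)$ satisfies $|f''|\le f'/K_1$. Therefore
$$L(f\circ\varphi)\le-Nf'(\varphi)\le-\frac{K_1N}{K_1^2+K^2\log^2N}\le-\sqrt R\qquad\text{on }\mathcal O .$$
Let $\chi$ be the minimum of $\zeta$ and the exit time from $\mathcal O$. As $|f|\le\pi/2$, It\^o's formula gives $\E_z\chi\le\pi/\sqrt R\le t/4$. Thus $\chi\le t/2$ with probability at least $1/2$. At time $\chi$ the process has either exploded or reached $D\setminus\mathcal O$. The strong Markov property and \eqref{outO} give (E).
\end{proof}

\section{\bf Existence and uniqueness of the quasi-stationary distribution on a face.}

Let $Q^I_t(z,\cdot)=\P_z(Z_t\in\cdot\,,\tau_I>t)$ for $z\in D_I$.

\begin{proof}[Proof of Theorem \ref{main}, parts 1) and 4)]
On $D_I$ the process solves \eqref{sde} with the principal submatrix $C_{II}$. By (N), this matrix has no nonzero nonnegative null vector. So Proposition \ref{escape}(i) and Theorem \ref{gap} apply. They give \eqref{face}, together with
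\begin{equation}\label{eig}
\nu_IQ^I_t=e^{-\lambda_It}\nu_I,\qquad Q^I_t\eta_I=e^{-\lambda_It}\eta_I .
\end{equation}
The rate $\lambda_I$ is positive by Lemma \ref{girs}(ii). Integrating \eqref{face} shows that every initial law on $D_I$ is attracted to $\nu_I$, which proves uniqueness. Part 4) is Proposition \ref{noexp}.
\end{proof}

\begin{proposition}\label{help}
Assume {\rm(N)}. If $J$ is viable and $|J|\ge2$, then for every $i\in J$ there is $j\in J$ with $c_{ij}<0$.
\end{proposition}

\begin{proof}
Suppose that $c_{ij}\ge0$ for all $j\in J$. Let $\eta=\eta_{\{i\}}$, with $\eta(0)=0$. By \eqref{face} and one-dimensional comparison, $\eta$ is nondecreasing. From $z\in D_J$, the coordinate $Z^i$ lies below the process of type $i$ alone. Hence
$$\E_z[\eta(Z^i_t);\,\tau_J>t]+\E_z[\eta(Z^i_t);\,Z_t\in D_{\{i\}}]\le e^{-\lambda_{\{i\}}t}\eta(z_i).$$
The second term is positive by Lemma \ref{girs}(ii). Integrating against $\nu_J$ gives $\lambda_J>\lambda_{\{i\}}$, so $J$ is not viable.
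\end{proof}

For example, suppose that all $c_{ii}$ are positive and that the relation ``$j$ helps $i$'' has no cycle. This includes competitive systems and food chains. Then (B) holds, and only singletons are viable.

\section{\bf Quasi-stationary equilibria before total extinction.}

Let $P_t(z,\cdot)=\P_z(Z_t\in\cdot\,,T>t)$. Define the exit flux of the face $D_J$ as the measure
$$\xi_J=\lambda_J\,\P_{\nu_J}(\tau_J<T,\ Z_{\tau_J}\in\cdot).$$
For viable $J$, we let $\pi_J$ be the probability measure proportional to
\begin{equation}\label{pi}
\nu_J+\int_0^\infty e^{\lambda_Ju}\,\xi_JP_u\,du .
\end{equation}
The convergence of the integral is part of the next proof. We allow a weight on the top face, for use in Section 5.

\begin{proposition}\label{glue}
Assume \eqref{face} and \eqref{eig} for all nonempty subsets of $I$, except that on $D_I$ itself the right-hand side of \eqref{face} may be multiplied by a function $W\ge1$. Then \eqref{global} holds on $D_I$ with its right-hand side multiplied by $W(z)$, and $0<h_J\le KW$.
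\end{proposition}

\begin{proof}
We use induction on $|I|$. For $|I|=1$ we have $P_t=Q^I_t$ on $D_I$. Let $|I|\ge2$ and $z\in D_I$. All the error terms below that depend on $z$ carry a factor $W(z)$. So does the bound on $\eta_I(z)$, which is \eqref{face} at $t=0$.

Let $\Gamma_z(ds,dy)$ be the law of $(\tau_I,Z_{\tau_I})$ restricted to $\{\tau_I<T\}$. By Lemma \ref{girs}, $y$ lies in one of the facets $D_{I\setminus\{i\}}$, and both $\Gamma_z$ and $\xi_I$ charge every facet. The strong Markov property gives
\begin{equation}\label{dec}
P_t(z,\cdot)=Q^I_t(z,\cdot)+\int_{s\le t}\Gamma_z(ds,dy)\,P_{t-s}(y,\cdot).
\end{equation}
By \eqref{eig}, $\int\nu_I(dz)\Gamma_z=e^{-\lambda_Is}ds\,\xi_I(dy)$. The restriction of $\Gamma_z$ to times after $u$ is the time shift of $\int Q^I_u(z,dz')\Gamma_{z'}$. So \eqref{face} implies
\begin{equation}\label{rem}
\Gamma_z=\eta_I(z)e^{-\lambda_Is}ds\,\xi_I(dy)+R_z,\qquad|R_z|(\{s>u\})\le KW(z)e^{-(\lambda_I+\delta)u}.
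\end{equation}

Let $\Lambda=\min_{i\in I}\Lambda_{I\setminus\{i\}}$. Let $m$ be the largest value of $m_{I\setminus\{i\}}$ among the $i$ that attain this minimum. Let $\cM$ be the union of the sets $\cM_{I\setminus\{i\}}$ over the $i$ that attain both $\Lambda$ and $m$. By the induction hypothesis, uniformly for $y$ in the facets,
\begin{equation}\label{ind}
e^{\Lambda u}P_u(y,\cdot)=u^{m-1}\sum_{J\in\cM}g_J(y)\pi_J+O(\omega_m(u)).
\end{equation}
Each $g_J$ is bounded, nonnegative, and positive on at least one facet. We insert \eqref{rem} and \eqref{ind} into \eqref{dec}, decreasing $\delta$ when needed.

\smallskip
\emph{Case $\lambda_I>\Lambda$.} Here $(\Lambda_I,m_I,\cM_I)=(\Lambda,m,\cM)$. The term $e^{\Lambda t}Q^I_t$ is exponentially small, and $e^{\Lambda s}\Gamma_z(ds,dy)$ has an exponential tail in $s$. We may therefore replace $(t-s)^{m-1}$ by $t^{m-1}$ and extend the integral to all $s$, at a cost $O(\omega_m(t))$. This gives \eqref{global} with
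\begin{equation}\label{h}
h_J(z)=\E_z\big[e^{\Lambda\tau_I}g_J(Z_{\tau_I});\,\tau_I<T\big]>0 .
\end{equation}

\emph{Case $\lambda_I=\Lambda$.} Here $(\Lambda_I,m_I,\cM_I)=(\Lambda,m+1,\cM)$. After multiplication by $e^{\Lambda t}$, the terms coming from $Q^I_t$ and $R_z$ are $O((1+t)^{m-1})$. What remains is
$$\eta_I(z)\int_0^te^{\Lambda u}\xi_IP_u\,du=\eta_I(z)\frac{t^m}m\sum_{J\in\cM}\xi_I(g_J)\pi_J+O((1+t)^{m-1}).$$
This gives \eqref{global} with $h_J=\eta_I\,\xi_I(g_J)/m>0$.

\emph{Case $\lambda_I<\Lambda$.} Here $I$ is viable, $\Lambda_I=\lambda_I$, $m_I=1$ and $\cM_I=\{I\}$. On the facets, $\|P_u(y,\cdot)\|\le Ke^{-(\lambda_I+\delta)u}$. So the integral in \eqref{pi} converges exponentially fast, and
$$e^{\lambda_It}P_t(z,\cdot)=\eta_I(z)\Big(\nu_I+\int_0^te^{\lambda_Iu}\xi_IP_u\,du\Big)+O(e^{-\delta t}).$$
This is \eqref{global}. Applying $P_s$ and letting $t\to\infty$ shows that $\pi_IP_s=e^{-\lambda_Is}\pi_I$.
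\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 2) and 3)]
Part 2) is Proposition \ref{glue} with $W=1$. For part 3), integrate \eqref{global} against an initial law $\mu$. Among the faces charged by $\mu$, the dominant ones have the smallest $\Lambda_I$ and, subject to this, the largest $m_I$. Hence the conditioned law converges to a convex combination of measures $\pi_J$ with a common rate. Such a combination is a QSD. Conversely, a QSD is equal to its own limit.
\end{proof}

\begin{remark}
Let $d=2$ and $\lambda_{\{1\}}=\lambda_{\{2\}}<\lambda_{\{1,2\}}$, as in symmetric competition. As $z\to(1,0)$ in $D$, Lemma \ref{short} shows that $(\tau_{[2]},Z_{\tau_{[2]}})\to(0,(1,0))$ in probability. The integrands in \eqref{h} are uniformly integrable, so $h_{\{1\}}(z)\to\eta_{\{1\}}(1)>0$ and $h_{\{2\}}(z)\to0$. The roles are exchanged near $(0,1)$. In this case the Yaglom limit depends on the starting point, which is an exception to the statement of \cite[Theorem 4.1]{CM}.
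\end{remark}

\section{\bf Mutualistic communities and critical cooperation.}

From now on $C=C_a$. We work in the coordinates $U_i=z_i/x_i$. The matrix $G_{ij}=(A-\Delta)_{ij}x_j$ is an irreducible Markov generator with invariant law $p$. With $g_i=c_{ii}x_i$,
$$L=\sum_iU_i\beta_i\,\partial_i+\frac12\sum_i\sigma_iU_i\,\partial_i^2,\qquad\beta_i=r_i+a(GU)_i+(a-1)g_iU_i .$$
We use the mean, the deviation from the mean, and the variance of $U$ under $p$:
$$S=\sum_ip_iU_i,\qquad X=U-S\one,\qquad V=\sum_ip_iX_i^2 .$$
We also redefine $N=1+S$, which is comparable to the former $N$. Note that $|X|\asymp V^{1/2}\le KS$. By irreducibility,
$$\cE:=-\sum_ip_iU_i(GU)_i=\frac12\sum_{i\ne j}p_iG_{ij}(U_i-U_j)^2\ge cV .$$
A direct computation gives
\begin{equation}\label{LS}
LS=\rho S+\sum_ip_ir_iX_i-a\cE+(a-1)\sum_ip_ig_iU_i^2 .
\end{equation}

\subsection{\bf Explosion and the cases $\rho\neq0$.}

If $a<1$ and $U_i$ is a largest coordinate, then $(Cz)_i=-a(GU)_i+(1-a)g_iU_i>0$. So (B) holds. If $a=1$ and $z\in E\setminus D$, irreducibility provides a largest coordinate with $(GU)_i<0$. So every proper principal submatrix of $C_1$ satisfies (B), and Theorem \ref{main} applies to the proper faces.

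For $a=1$, \eqref{LS} gives $LS\le\rho S+K$. Hence there is no explosion. Moreover $LN^l\le K_lN^l$ for all $l\ge1$, so all moments of $Z_t$ are locally bounded in $t$. Dynkin's formula therefore applies to smooth functions whose derivatives grow polynomially.

\begin{lemma}\label{mono}
Let $a\le a'\le1$ and $z\le z'$ coordinatewise. The corresponding solutions, driven by the same Brownian motions, satisfy $Z_t\le Z'_t$ for all $t$.
\end{lemma}

\begin{proof}
As in the Yamada--Watanabe argument, $Z^i-Z'^i$ has no local time at $0$. The drift of type $i$ is nondecreasing in $a$ and in $z_j$ for $j\ne i$. So on $\{Z^i>Z'^i\}$, until one of the processes leaves a bounded set, the difference of the drifts is at most $K\sum_j(Z^j-Z'^j)^+$. Tanaka's formula and Gronwall's lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mut} for $a>1$, and for $a=1$, $\rho>0$]
As in \cite{XYZ}, we use negative powers. Let $F=\sum_ip_i/U_i$ on $D$, and $o=\min\big(1,\log(\max U/\min U)\big)$. Since $p^\top G=0$,
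$$\sum_ip_i\frac{(GU)_i}{U_i}=\sum_{i\ne j}p_iG_{ij}\Big(\frac{U_j}{U_i}-1-\log\frac{U_j}{U_i}\Big)\ge c\,o^2 .$$
The inequality holds because $|\log(U_j/U_i)|\ge o/d$ for some pair with $G_{ij}>0$. Also $|\sum_ip_i(r_i-\rho)/U_i|\le KFo$, because $\sum_ip_i(r_i-\rho)=0$. For $a\ge1$ we obtain
$$LF=-\sum_i\frac{p_i\beta_i}{U_i}+\sum_i\frac{p_i\sigma_i}{U_i^2}\le-\rho F-(a-1)\sum_ip_ig_i+KF^2 .$$
Let $\eps$ be small, and let $\chi$ be the first time at which $F(Z)\ge\eps$. The process cannot reach $\partial D$ before $\chi$. Every point of $D$ leads to $\{F<\eps\}$ with positive probability, so we may start there.

If $a>1$, then $LF\le-c$ on $\{F<\eps\}$. Hence $\E_z(\chi\wedge\zeta)<\infty$ and $\P_z(\chi<\zeta)\le F(z)/\eps<1$. So explosion has positive probability.

If $a=1$ and $\rho>0$, the process $e^{\rho t/2}F(Z_t)$ stopped at $\chi$ is a supermartingale. Hence $\P_z(\chi=\infty)>0$, and $F(Z_t)\to0$ on this event. Thus
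\begin{equation}\label{allinf}
\P_z\big(\min_iZ^i_t\to\infty\big)>0 .
\end{equation}
Finally $\inf_{|y|\le R}\P_y(T_0\le1)>0$ for every $R$, by Lemmas \ref{girs} and \ref{mono}. By L\'evy's zero-one law, $|Z_t|\to\infty$ a.s.\ on $\{T_0=\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mut} for $a=1$, $\rho<0$]
Let $W=e^{\eps S}$. For small $\eps$,
$$\frac{LW}W=\eps LS+\frac{\eps^2}2\sum_ip_i^2\sigma_iU_i\le K_1-cN .$$
Put $\kappa=K_1-LW/W$. The operator $W^{-1}(L-K_1)W$ is the generator of \eqref{sde} with growth rates $r_i+\eps p_i\sigma_i$, killed at rate $\kappa\ge cN$. By Girsanov's theorem on relatively compact subdomains, its minimal semigroup on $D$ is
$$e^{-K_1t}\,W(z)^{-1}Q^{[d]}_t(z,dy)\,W(y).$$
Apply Proposition \ref{escape}(ii) and Theorem \ref{gap} to this semigroup, and undo the transformation. Since $W\ge1$, we get \eqref{eig} and \eqref{face} on $D$, with $KW(z)$ in place of $K$. The rate is positive by Lemma \ref{girs}(ii). Proposition \ref{glue} now gives \eqref{global}.
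\end{proof}

\subsection{\bf The case $a=1$, $\rho=0$.}

Here $\beta=r+GX$ and $\sum_ip_i\beta_i=0$. When $S$ is large, $X$ fluctuates quickly on a scale of order $1$. We will see that $N$ then behaves like the diffusion with generator
$$\cG f(n)=\frac v2\big(nf''(n)-(\theta-1)f'(n)\big).$$
We write $N_t$ and $V_t$ for $N(Z_t)$ and $V(Z_t)$.

\begin{lemma}\label{mean}
$\E_zT_0\le KN(z)$ for all $z$.
\end{lemma}

\begin{proof}
On $D$, the function $H=\prod_iU_i^{p_i}$ satisfies $\min_iU_i\le H\le S$. Hence
$$LH=-\frac H2\sum_i\frac{p_i(1-p_i)\sigma_i}{U_i}\le-c,$$
and $\E_z\tau_{[d]}\le S(z)/c$. From the proper faces, $T_0$ has bounded mean by Theorem \ref{main}.
\end{proof}

For $f\in C^3([1,\infty))$, define the corrected function
$$\hat f=f(N)-\frac{f'(N)}{2N}\,V .$$

\begin{lemma}\label{corr}
If $|f^{(j)}(n)|\le Kn^{k-j}$ for $j=1,2,3$, then on $\R_+^d$
$$L\hat f=\cG f(N)+O\big((1+V^{3/2})N^{k-2}\big).$$
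\end{lemma}

\begin{proof}
Let $b=LS=\sum_ip_iX_i\beta_i$, so that $b=O(1+V)$. We have $V=\sum_ip_iU_i^2-S^2$, $\partial_iV=2p_iX_i$ and $U_i=N+O(1+V^{1/2})$. Therefore
\begin{equation}\label{LV}
\begin{split}
LV&=2Sb+2\sum_ip_iX_i^2\beta_i+\sum_ip_i(1-p_i)\sigma_iU_i\\
&=N\big(2b+v(\theta-1)\big)+O(1+V^{3/2}).
\end{split}
\end{equation}
Also,
$$Lf(N)=bf'(N)+\frac v2Nf''(N)+O\big((1+V^{1/2})N^{k-2}\big).$$
Let $g(n)=f'(n)/(2n)$, so that $g^{(j)}(n)=O(n^{k-2-j})$ for $j\le2$. Then
$$L(g(N)V)=g(N)LV+V\,Lg(N)+2g'(N)\sum_ip_i^2\sigma_iU_iX_i .$$
The last two terms are $O(V(1+V)N^{k-3})$ and $O(V^{1/2}N^{k-2})$. Both are within the stated error, since $V^{1/2}\le KN$. In the difference $Lf(N)-g(N)LV$ the terms $bf'(N)$ cancel, and $\cG f(N)$ remains.
\end{proof}

The next lemma makes the error in Lemma \ref{corr} integrable over the whole lifetime.

\begin{lemma}\label{green}
Let $k=\theta-\frac14$ and $\Psi=N^k+V^2N^{k-3}$. Then
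$$\sup_t\E_z\Psi(Z_{t\wedge T_0})+\E_z\int_0^{T_0}(1+V_s^{3/2})N_s^{\theta-2}\,ds\le K\big(\Psi(z)+N(z)\big).$$
\end{lemma}

\begin{proof}
Let $w=V/S^2$, which is bounded, and $L_0=\sum_iU_i(GU)_i\partial_i$. We have $L_0S=-\cE$ and, as in \eqref{LV}, $L_0V=-2S\cE+O(V^{3/2})$. So for a small $w_0>0$,
$$L_0w=-\frac{2(1-w)\cE}S+O(Sw^{3/2})\le-cSw\qquad\text{when }w\le w_0 .$$
Take a smooth nondecreasing function $\phi$, equal to $w^2$ on $[0,w_0/2]$ and constant on $[w_0,\infty)$. Put $\Phi_0=S^{k+1}\phi(w)$ for $S\ge1$, and extend it to a smooth nonnegative function on $\R_+^d$. For $S\ge1$ we have $\Phi_0\asymp V^2S^{k-3}$ and
$$L_0\Phi_0=-(k+1)S^k\phi(w)\cE+S^{k+1}\phi'(w)L_0w\le-cS^{k+2}w^2 .$$
Indeed both terms are nonpositive. The second gives the bound for $w\le w_0/2$, and the first gives it for $w\ge w_0/2$.

Next, $|\nabla\Phi_0|\le KS^kw^{3/2}$ and $|\nabla^2\Phi_0|\le KS^{k-1}w$. Hence $(L-L_0)\Phi_0=O((V^{3/2}+V)S^{k-2})$. It follows that, on all of $\R_+^d$,
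$$L\Phi_0\le N^{k-2}(K-cV^2).$$

Now take $f(n)=n^k$, for which $\cG f=-\frac{vk}8n^{k-1}$, and put $\Phi=\hat f+\Phi_0+K_2$. Since $VN^{k-2}\le N^{-1/2}\Psi$, we have $\Phi\asymp\Psi$ if the constant $K_2$ is large. By Lemma \ref{corr},
$$L\Phi\le-c\big(N^{k-1}+V^2N^{k-2}\big)+K .$$
By Young's inequality,
$$(1+V^{3/2})N^{\theta-2}=(1+V^{3/2})N^{k-7/4}\le K\big(N^{k-1}+V^2N^{k-2}\big).$$
Dynkin's formula and Lemma \ref{mean} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mut} for $a=1$, $\rho=0$]
Fix $z\in D$.

\emph{Step 1: a Laplace transform.} We have $VN^{\theta-2}\le N^{-1/4}\Psi$. Split according to $N_t\le R$ or $N_t>R$. Use $\P_z(T_0>t)\to0$ on the first part and Lemma \ref{green} on the second. Letting $t\to\infty$ and then $R\to\infty$, we get
\begin{equation}\label{small}
\E_z[V_tN_t^{\theta-2};\,T_0>t]\longrightarrow0 .
\end{equation}

Fix $u\ge0$. For $0\le s\le t$ let
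$$f_s(n)=\alpha_s^{\theta+1}\,n^\theta e^{-\alpha_sun/t},\qquad\alpha_s=\Big(1+\frac{vu}2\Big(1-\frac st\Big)\Big)^{-1}.$$
Differentiation shows that $\partial_sf_s+\cG f_s=0$. Moreover $|f_s^{(j)}(n)|\le Kn^{\theta-j}$ for $j\le3$, uniformly in $s$ and $t$. In particular $\partial_sf_s'=-(\cG f_s)'=O(n^{\theta-2})$. By Lemma \ref{corr},
$$\big|(\partial_s+L)\hat f_s\big|\le K(1+V^{3/2})N^{\theta-2}.$$
Let $f_*(n)=n^\theta$ and $\alpha=(1+vu/2)^{-1}$. As $t\to\infty$ with $s$ fixed, $\hat f_s\to\alpha^{\theta+1}\hat f_*$ and $(\partial_s+L)\hat f_s\to\alpha^{\theta+1}L\hat f_*$ pointwise.

Apply Dynkin's formula to $\hat f_s(Z_s)$ on $[0,t\wedge T_0]$. On $\{T_0\le t\}$ the terminal value is $f_{T_0}(1)$, which is at most $1$ and tends to $\alpha^{\theta+1}$. On $\{T_0>t\}$ the correction term is negligible, by \eqref{small}. Lemma \ref{green} allows dominated convergence in the time integral. We obtain
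\begin{equation}\label{lap}
\lim_{t\to\infty}\E_z\big[N_t^\theta e^{-uN_t/t};\,T_0>t\big]=\frac{h(z)}{(1+vu/2)^{\theta+1}},
\end{equation}
where
$$h(z)=\hat f_*(z)-1+\E_z\int_0^{T_0}L\hat f_*(Z_s)\,ds .$$

\emph{Step 2: positivity of $h$.} On $\{V<1\}$, Lemma \ref{green} gives $h=N^\theta+O(N^k+N)$. Since $\theta>\max(k,1)$, the function $h$ is positive on a nonempty open subset of $D$. By \eqref{lap} with $u=0$, the Markov property and Fatou's lemma, $h\ge0$ and $h\ge Q^{[d]}_1h$ on $D$. Hence $h>0$ on $D$. We set
$$\ell=\ell(z)=\frac{(2/v)^\theta\,h(z)}{\Gamma(\theta+1)} .$$

\emph{Step 3: the tail of $T_0$.} The right-hand side of \eqref{lap} is the Laplace transform of $\ell\,\frac2v\,y^\theta e^{-2y/v}dy$. Apply the continuity theorem and divide by $y^\theta$. For each $\eps>0$ this gives
\begin{equation}\label{vague}
t^\theta\,\P_z(N_t/t\in dy,\ T_0>t)\longrightarrow\ell\,\frac2v\,e^{-2y/v}dy\qquad\text{weakly on }(\eps,\infty).
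\end{equation}
Put $q(t)=t^\theta\P_z(T_0>t)$. By \eqref{vague}, $\liminf q\ge\ell$.

For the upper bound, fix $\mu\in(0,1)$. By Lemma \ref{mean}, a process started in $\{N\le\eps t\}$ survives for a time $(1-\mu)t$ with probability at most $K\eps/(1-\mu)$. Split according to $N_{\mu t}>\eps t$ or $N_{\mu t}\le\eps t$, and use \eqref{vague} at time $\mu t$. This yields
$$q(t)\le\mu^{-\theta}(\ell+o(1))+\iota\,q(\mu t),\qquad\iota=\frac{K\eps}{\mu^\theta(1-\mu)} .$$
For small $\eps$ we have $\iota<1$. As $q$ is locally bounded, it is then bounded, and $\limsup q\le\mu^{-\theta}\ell/(1-\iota)$. Letting $\eps\to0$ and then $\mu\to1$ gives $q(t)\to\ell$.

\emph{Step 4: the limit law.} By \eqref{vague} and Step 3, given $T_0>t$, the ratio $N_t/t$ converges in law to $\frac v2\mathbf e$. On the event $\{\eps t\le N_t\le t/\eps,\ V_t>\eps t^2\}$ we have $V_tN_t^{\theta-2}\ge c_\eps t^\theta$ with $c_\eps>0$. By \eqref{small}, the conditional probability of this event tends to $0$. Hence $X(Z_t)/t\to0$ in conditional probability. Since $z_i=x_i(S+X_i)$, the result follows.
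\end{proof}

\section{\bf The threshold for coexistence.}

We indicate the strength of cooperation by a superscript, and write $\tau$ and $Q_t$ for $\tau_{[d]}$ and $Q^{[d]}_t$.

\begin{proof}[Proof of Theorem \ref{thr}]
For $a=0$ the types are independent, so $\lambda(0)=\sum_i\lambda_{\{i\}}$.

\emph{Strict monotonicity.} Let $a<a'<1$ and $\eta=\eta^a_{[d]}$. By \eqref{face} and Lemma \ref{mono}, $\eta$ is nondecreasing in each coordinate, and
$$Q^{a'}_t\eta\ge Q^a_t\eta=e^{-\lambda(a)t}\eta .$$
Integration against $\nu^{a'}_{[d]}$ gives $\lambda(a')\le\lambda(a)$. Suppose that equality holds. Then $Q^{a'}_t\eta=e^{-\lambda(a)t}\eta$ almost everywhere, and hence everywhere by continuity. So $L^{a'}\eta=L^a\eta=-\lambda(a)\eta$, which gives
$$\sum_iz_i(Az)_i\,\partial_i\eta=0\qquad\text{on }D .$$
All terms are nonnegative and $(Az)_i>0$, so $\eta$ is constant. This contradicts $\lambda(a)>0$.

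\emph{Continuity.} Fix $z\in D$. By Lemma \ref{mono} and the Markov property, $t\mapsto\P^a_z(Z_t\ge z)$ is supermultiplicative. Together with \eqref{face}, this gives
\begin{equation}\label{inf}
\lambda(a)=\inf_{t>0}\Big(-\frac1t\log\P^a_z(Z_t\ge z)\Big),\qquad a<1 .
\end{equation}
By Lemma \ref{girs}(iii), $\lambda$ is upper semicontinuous.

For the other direction, let $a_0<a_1<1$. For $a=a_1$, \eqref{LS} gives $LS\le K-cS^2$. So $y(t)=\E_zS(Z_t)$ satisfies $y'\le K-cy^2$, and $y(1)$ is bounded independently of $z$. By Lemma \ref{mono}, for $a\le a_1$ and any $R>0$,
$$e^{-\lambda(a)(t+1)}\le\sup_{z\in D}\P^a_z(\tau>t+1)\le\P^a_{R\one}(\tau>t)+K/R .$$
Let $a\to a_0$, using Lemma \ref{girs}(iii), and then let $R\to\infty$. By \eqref{face} at $a_0$,
$$\limsup_{a\to a_0}e^{-\lambda(a)(t+1)}\le Ke^{-\lambda(a_0)t}.$$
Letting $t\to\infty$ proves lower semicontinuity at $a_0$.

\emph{The limit $a\uparrow1$.} If $\rho<0$, Lemma \ref{mono} and Theorem \ref{mut} give $\lambda(a)\ge\lambda^1_{[d]}>0$. Let $\rho\ge0$. By \eqref{inf} and Lemma \ref{girs}(iii),
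$$\lambda(1-)\le-\frac1t\log\P^1_z(Z_t\ge z)\qquad\text{for every }t>0 .$$
If $\rho=0$, this probability is equivalent to $\ell(z)t^{-\theta}$, by Theorem \ref{mut}. If $\rho>0$, it stays away from $0$ as $t\to\infty$, by \eqref{allinf}. In both cases $\lambda(1-)=0$.

\emph{Coexistence.} For a nonempty $J\subsetneq[d]$, Lemma \ref{mono} gives $\lambda^a_J\ge\lambda^1_J>0$. So if $\rho\ge0$, the set $[d]$ is viable for $a$ close to $1$, and part 1) follows from Theorem \ref{main}.

Let $d=2$. The rates $\lambda_{\{1\}}$ and $\lambda_{\{2\}}$ do not depend on $a$. There is thus a unique $a_c\in(0,1)$ with $\lambda(a_c)=\min(\lambda_{\{1\}},\lambda_{\{2\}})$. For $a<a_c$ we have $\Lambda_{[2]}<\lambda(a)$. For $a=a_c$ we have $\Lambda_{[2]}=\lambda(a)$ and $m_{[2]}=2$. For $a>a_c$ the set $[2]$ is viable. Part 2) follows by comparing \eqref{face} with \eqref{global}.
\end{proof}

\appendix
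\section{\bf Killed diffusions and their spectral gap.}

Let $D$ be a connected open subset of a Euclidean space. Consider on $D$ an operator
$$\mathcal L=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j+b\cdot\nabla-\kappa$$
with smooth coefficients, where $(a_{ij})$ is positive definite at each point and $\kappa\ge0$. The associated minimal diffusion $Z$ is killed at rate $\kappa$, and when it leaves all compact subsets of $D$. Let $\tau$ be its lifetime and $Q_t$ its semigroup.

We use the following classical facts. They come from the strong maximum principle and the interior Schauder estimates \cite[Chapters 2 and 3]{Fr}, applied along an exhaustion of $D$ by smooth bounded domains. For $t>0$, the measure $Q_t(z,\cdot)$ has a strictly positive density. For bounded Borel $f$, the function $Q_tf(z)$ is a smooth solution of $\partial_tu=\mathcal Lu$ on $(0,\infty)\times D$, and its derivatives are bounded on compact sets by constant multiples of $\|f\|_\infty$. In particular $(t,z)\mapsto Q_t(z,\cdot)$ is continuous in total variation.

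The following criterion is of a standard kind; see \cite{CV2} for related ones. We prove the form that we need.

\begin{theorem}\label{gap}
Assume {\rm(E)}. There are $\lambda\ge0$, a bounded smooth function $\eta>0$ and a probability measure $\nu$ with positive density, such that $\nu Q_t=e^{-\lambda t}\nu$, $Q_t\eta=e^{-\lambda t}\eta$, and
$$\sup_{z\in D}\|e^{\lambda t}Q_t(z,\cdot)-\eta(z)\nu\|\le Ke^{-\delta t},\qquad t\ge0 .$$
\end{theorem}

\begin{proof}
Given $n$, take the compact set $\cK$ provided by (E) for the time $1/(2n)$. By the Markov property, $\P_z(\tau\wedge H_\cK>1/2)\le(1-\eps)^n$ for all $z$. By the strong Markov property at $H_\cK$, the measure $Q_1(z,\cdot)$ lies within $(1-\eps)^n$ of the closed convex hull of
$$\{0\}\cup\{Q_s(y,\cdot):\ y\in\cK,\ 1/2\le s\le1\}.$$
This set is compact in $L^1(D)$, and so is its closed convex hull. As $n$ is arbitrary, $\{Q_1(z,\cdot):z\in D\}$ is relatively compact. Hence $\mu\mapsto\mu Q_1$ is a compact operator on $L^1(D)$.

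For a closed ball $B\subset D$ we have $\inf_{z\in B}Q_1(z,B)>0$. So the spectral radius is positive, and we write it as $e^{-\lambda}$. By the Krein--Rutman theorem \cite{KR}, a positive compact operator on $L^1$ with positive spectral radius has this radius as an eigenvalue, and both the operator and its adjoint have a corresponding nonnegative eigenvector. Call these $\nu$ and $\eta\in L^\infty$. They are strictly positive because the kernel is. We take the smooth version $e^\lambda Q_1\eta$ of $\eta$, and normalize by $\nu(D)=\nu(\eta)=1$.

Suppose that $Q_1f=\omega e^{-\lambda}f$, with $|\omega|=1$ and $0\ne f\in L^\infty$. Then $Q_1|f|\ge e^{-\lambda}|f|$, and integration against $\nu$ forces equality. So $f$ has constant argument, and $\omega=1$. The same argument applied to $f-\nu(f)\eta$ gives $f=\nu(f)\eta$. There is no Jordan block, since $(Q_1-e^{-\lambda})g=\eta$ would imply $\nu(\eta)=0$. By compactness the rest of the spectrum lies in a smaller disc. Therefore
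$$\|e^{\lambda n}\mu Q_n-\mu(\eta)\nu\|\le Ke^{-\delta n}\|\mu\|,\qquad\mu\in L^1(D),\ n\in\mathbb N .$$

The vectors $\nu Q_s$ and $Q_s\eta$ are again eigenvectors, so they are multiples of $\nu$ and $\eta$. The common factor is multiplicative and monotone in $s$, hence equal to $e^{-\lambda s}$. Taking $\mu=Q_s(z,\cdot)$ with $1\le s<2$ gives the estimate for $t\ge1$. For $t\le1$ it is trivial.
\end{proof}

\end{document}
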